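\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GC}{G^{\mathbb{C}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gC}{\mathfrak{g}^{\mathbb{C}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Harmonic morphisms on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
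We prove that a non-constant harmonic morphism between compact symmetric spaces, or between compact normal homogeneous spaces, is a Riemannian submersion up to scale whenever its codomain has dimension at least three. We also prove that a simply-connected compact symmetric space admits a non-constant harmonic morphism to a surface if and only if it has $S^2$ or $S^3$ as a factor, and that all such maps come from eigenfamilies.}
\end{quote}

\section*{Introduction}

A \emph{harmonic morphism} is a map between Riemannian manifolds under which local harmonic functions pull back to harmonic functions. When the fibres are one-dimensional, the normal form of R.L.~Bryant \cite{Bry} makes classification possible. In this way, R.~Pantilie and J.C.~Wood \cite{PanWoo} describe the harmonic morphisms from Einstein four-manifolds to three-manifolds of constant curvature, and they show that a compact Einstein four-manifold maps to a three-manifold only by a projection of flat tori, up to coverings and homotheties.

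No such normal form is available for fibres of higher dimension, and little is known globally even on compact symmetric spaces. P.~Baird and J.C.~Wood \cite{BaiWoo1} found all harmonic morphisms from $S^3$ to a surface, and M.~Ville \cite{Vil} showed that those from $S^4$ or $\C P^2$ are constant. J.~Eells and P.~Yiu \cite{EelYiu} classified the harmonic morphisms between spheres whose components are harmonic homogeneous polynomials of one degree, a hypothesis which forces the dilation to be constant. On Euclidean space, R.~Ababou, P.~Baird and J.~Brossard \cite{ABB} proved that entire harmonic morphisms to $\R^n$, $n\geq3$, are polynomial.

As for existence, by work of S.~Gudmundsson and M.~Svensson \cite{GudSve}, completed by F.E.~Burstall \cite{Bur}, each irreducible symmetric space carries local harmonic morphisms to a surface, and global ones if it is of non-compact type. In the compact case, many local examples arise from the \emph{eigenfamilies} of S.~Gudmundsson and A.~Sakovich \cite{GudSak}; see O.~Riedler \cite{Rie} for eigenfamilies on spheres.

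In this paper we settle the global existence problem for maps from symmetric spaces of compact type to surfaces (Corollary \ref{cor:sym}), and we prove a rigidity theorem for codomains of higher dimension (Theorem \ref{thm:dilation}). Nothing is assumed about the rank, the dimension of the fibres or the critical points. The results are stated in Section 1, and Section 2 contains the background. Sections 3 and 4 give the proofs. Both depend on the fact that the solutions of $\Delta\log P=\mathrm{constant}$ on a compact Lie group extend to the whole complexified group; this is proved in Section 5.

\section{The results}

All manifolds are connected. A \emph{compact normal homogeneous space} is a quotient $G/K$ of a compact connected Lie group by a closed subgroup, with the metric induced by a bi-invariant metric on $G$. Every compact symmetric space is of this form.

\begin{thm} \label{thm:dilation}
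Let $\phi:M\to N$ be a non-constant harmonic morphism between compact normal homogeneous spaces, with $\dim N\geq3$.

Then $\phi$ has constant dilation. That is, up to a homothety, $\phi$ is a Riemannian submersion with minimal fibres.
\end{thm}

\begin{rem}
1) None of the hypotheses can simply be omitted. The Hopf map $S^3\to S^2$ may be followed by any rational function. The Hopf polynomial $\R^4\to\R^3$ has non-constant dilation. Bryant's normal form \cite{Bry} gives compact domains on which the dilation is arbitrary. Finally, a free isometric circle action on $S^2\times S^3$ with orbits of varying length gives, again by \cite{Bry}, a harmonic morphism with non-constant dilation to a compact four-manifold.

2) The theorem shows that $\phi$ has no critical points and is a fibre bundle. It reduces the classification problem to that for Riemannian submersions, which we do not take up. When $M$ is a round sphere, the Riemannian submersions with connected fibres are the Hopf fibrations \cite{GroGro,Wil}.
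\end{rem}

We write $\cdot$ for the complex-bilinear extension of the metric, and $\Delta=\operatorname{div}\nabla$. Following \cite{GudSak}, a space of complex-valued functions is an \emph{eigenfamily} if there are constants $a,b$ such that, for all of its elements $R,R'$,
\begin{equation} \label{e:eigen}
\Delta R=-bR\,,\qquad\nabla R\cdot\nabla R'=-aRR'\,.
\end{equation}
Quotients $R/R'$ are then harmonic morphisms where they are defined. Part (a) of the next theorem is a converse to this.

\begin{thm} \label{thm:surface}
Let $G$ be a simply-connected compact Lie group with a bi-invariant metric.

{\rm (a)} Any non-constant harmonic morphism from $G$ to a surface is a map $[P:Q]:G\to\C P^1$ followed by a conformal covering, where $P$ and $Q$ span an eigenfamily and have no common zero. In particular, it is algebraic.

{\rm (b)} Such a harmonic morphism exists if and only if one of the simple factors of $G$ is ${\rm SU}(2)$.
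\end{thm}

\begin{cor} \label{cor:sym}
A simply-connected compact symmetric space admits a non-constant harmonic morphism to a surface if and only if one of its de~Rham factors is $S^2$ or $S^3$.

If it has no such factor then any harmonic morphism from it to a three-manifold of constant curvature is also constant.
\end{cor}

Both theorems depend on the following result. Here $\GC$ is the complexification of $G$, and $r(\exp(i\eta)g)=|\eta|$ for $\eta\in\g$, $g\in G$.

\begin{thm} \label{thm:ext}
Let $G$ be a compact connected Lie group of dimension $m\geq3$ with a bi-invariant metric, and let $\kappa>0$ be a constant. Let $P:G\to\C$ be a real-analytic function, not identically zero, such that
\begin{equation} \label{e:log}
P\,\Delta P-\nabla P\cdot\nabla P=-\kappa P^2\,;
\end{equation}
equivalently, $\Delta\log P=-\kappa$ away from the zeros of $P$.

Then $P$ extends holomorphically to $\GC$, and $\log|P|\leq C(1+r^2)$. If $G$ is semisimple then $P$ is a regular function on the affine variety $\GC$.
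\end{thm}

\section{Some facts on harmonic morphisms and complex groups}

We refer to \cite{BaiWoo2} for the following facts. By B.~Fuglede \cite{Fug} and T.~Ishihara \cite{Ish}, the harmonic morphisms are the harmonic maps which are horizontally weakly conformal. If $\lambda$ is the dilation of such a map $\phi$ and $\Lambda=\lambda^2$, then
\begin{equation} \label{e:FI}
\Delta(u\circ\phi)=\Lambda\,(\Delta u)\circ\phi\,,\qquad
\nabla(u\circ\phi)\cdot\nabla(v\circ\phi)=\Lambda\,(\nabla u\cdot\nabla v)\circ\phi\,.
\end{equation}
A non-constant harmonic morphism is open, and it is real-analytic if the metrics are. Compositions of harmonic morphisms are harmonic morphisms. A Riemannian submersion is a harmonic morphism exactly when its fibres are minimal \cite{BaiEel}; this applies to $G\to G/K$. A map to a surface, written as $f$ in a complex coordinate, is a harmonic morphism exactly when $\Delta f=0$ and $\nabla f\cdot\nabla f=0$.

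Let $G$ be as in Theorem \ref{thm:ext}, and let $X_1,\dots,X_m$ be an orthonormal basis of $\g$. Its structure constants $c_{jkl}$ are totally skew. We regard $X_j$ and $JX_j$ as left-invariant real vector fields on $\GC$, and we give $\GC$ the Riemannian metric for which they are orthonormal. Put $Z_j=\frac12(X_j-iJX_j)$, so that
$$[Z_j,Z_k]=\sum_lc_{jkl}Z_l\,,\qquad[Z_j,\overline Z_k]=0\,.$$
On $\GC$ we write $\nabla u=\sum(Z_ju)X_j\in\gC$ and $\Delta=\sum Z_j^2$. For holomorphic functions these extend the gradient and Laplacian of $G$. The operator $\Delta$ commutes with left and right translations.

The projection of $\GC$ to the Hadamard manifold $\GC/G$ is a Riemannian submersion, and $r$ is the pull-back of the distance from the base point. Hence $r$ is proper, it vanishes exactly on $G$, and it is smooth elsewhere, with
\begin{equation} \label{e:nonnull}
\nabla r\cdot\nabla r=-\tfrac14\,.
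\end{equation}

\begin{lem} \label{lem:null}
Let $D\subset\GC$ be a non-empty closed complex-analytic hypersurface which does not meet $G$. Then, at some regular point of $D$, the conormal is not null.
\end{lem}
\begin{proof}
Let $r|_D$ attain its minimum at $z_0$. Choose holomorphic coordinates $\zeta=(\zeta_1,\zeta')$ centred at $z_0$ with $r=r(z_0)+\Rea\zeta_1+O(|\zeta|^2)$. The tangent cone of $D$ is a complex cone contained in $\{\Rea\zeta_1\geq0\}$, and so in $\{\zeta_1=0\}$. Thus $D$ is locally the zero set of a reduced Weierstrass polynomial in $\zeta_1$ whose roots are $o(|\zeta'|)$.

Choose a vector $v\neq0$ at which the lowest order term of the discriminant does not vanish. For a small fixed $\delta$, the roots are holomorphic on the balls $|\zeta'-tv|<\delta t$ as $t\to0^+$. By Cauchy's estimates their differentials at $tv$ tend to zero. So $d\zeta_1$ is a limit of conormals of $D$, and it is not null, by \eqref{e:nonnull}.
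\end{proof}

The next lemma is the method of characteristics. If $I$ is an $\Ad$-invariant polynomial on $\gC$, we denote its gradient by $I'$; thus $[I'(\xi),\xi]=0$.

\begin{lem} \label{lem:flow}
Let $u$ be a local holomorphic function on $\GC$ such that $I(\nabla u)$ is constant. Then $\nabla u$ is constant along the integral curves of the holomorphic vector field $I'(\nabla u)$. These curves are therefore $t\mapsto z\exp\bigl(tI'(\nabla u(z))\bigr)$.
\end{lem}
\begin{proof}
The derivative of $Z_ku$ along this vector field is
\[Z_k\bigl(I(\nabla u)\bigr)+[I'(\nabla u),X_k]\cdot\nabla u=0\,.\qedhere\]
\end{proof}

\begin{rem} \label{rem:Jordan}
Let $G$ be semisimple, and let $\xi=\xi_s+\xi_n$ be the Jordan decomposition of $\xi\in\gC$. We shall use the following standard facts (see \cite{OniVin}). The Zariski closure of $\exp(\C\xi)$ is a group which contains $\exp(\C\xi_s)$. The Zariski closure of $\exp(\C\xi_s)$ is an algebraic torus, and so it is conjugate to the complexification of one of the countably many subtori of a fixed maximal torus of $G$. Hence its Lie algebra $\mathfrak a(\xi)$ is non-degenerate. Also, $\xi_n$ is orthogonal to everything which commutes with it, and in particular to $\mathfrak a(\xi)$.
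\end{rem}

\section{Codomains of dimension at least three}

\begin{proof}[Proof of Theorem \ref{thm:dilation}]
By composing with $G\to G/K$, we may assume that $M=G$. Write $N=G'/K'$ and $n=\dim N$.

Call a non-constant function $f:N\to\C$ \emph{extremal} if it is a highest weight vector for some choice of maximal torus and positive roots of $G'$. By the Peter--Weyl theorem, the differentials of the extremal functions span each complexified cotangent space of $N$. The Laplacian of $N$ is the Casimir operator of $G'$. If $f$ is extremal of weight $\mu$, then $f^2$ is extremal of weight $2\mu$. Comparing the two Casimir eigenvalues gives the well-known formulae
\begin{equation} \label{e:extremal}
\nabla\log f\cdot\nabla\log f=-|\mu|^2\,,\qquad\Delta\log f=-c\,.
\end{equation}
Here $c=2\langle\mu,\varrho\rangle\geq0$, and $\varrho$ is half the sum of the positive roots. Put $F=f\circ\phi$; as $\phi$ is open, $F$ is not identically zero.

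Suppose that $c=0$ for some extremal $f$. Then $f$ spans a one-dimensional representation, so $|f|$ is constant. Thus $dF/F$ is a harmonic one-form on $G$, and hence it is bi-invariant. Its square is $-|\mu|^2\Lambda$, so $\Lambda$ is constant. From now on, we may assume that $c>0$ for all extremal functions.

Let $\Lambda_0>0$ be the mean of $\Lambda$, and let $U:G\to\R$ solve $\Delta U=\Lambda-\Lambda_0$. Then $U$ is real-analytic. By \eqref{e:FI} and \eqref{e:extremal},
$$P=e^{cU}F\qquad\text{satisfies}\qquad\Delta\log P=-c\Lambda_0\,.$$
By Theorem \ref{thm:ext}, $P$ extends holomorphically to $\GC$.

Fix one extremal $f$. Its translates are extremal, with the same $c$. Let $h_j$ be an $L^2$-orthonormal basis of their span. The functions $e^{cU}h_j\circ\phi$ extend to $\GC$, and so do their conjugates, by means of the conjugation of $\GC$. As $\sum|h_j|^2$ is constant, $E=e^{2cU}$ extends holomorphically to $\GC$, with $\log|E|\leq C(1+r^2)$. It follows that $dU$ and $\Lambda$ extend meromorphically. Hence so does $d\log(\tilde f\circ\phi)$, for every extremal $\tilde f$.

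\emph{We claim that $E$ has no zeros.} Otherwise, by Lemma \ref{lem:null}, an open piece $D$ of its zero set has an equation $\sigma=0$ with $\nabla\sigma\cdot\nabla\sigma\neq0$. Near $D$, the form $dU-u\,d\sigma/\sigma$ is holomorphic for some constant $u>0$. Therefore
$$\Lambda=-u\,(\nabla\sigma\cdot\nabla\sigma)\,\sigma^{-2}+O(\sigma^{-1})\,.$$
The function $P$ does not vanish identically on $D$, since otherwise $\Delta\log P$ would have a double pole. After shrinking $D$, the form $d\log F+cu\,d\sigma/\sigma$ is therefore holomorphic. Hence the meromorphic vector field $V=\Lambda^{-1}\nabla\log F$ can be written near $D$ as
$$V=\sigma V_1\,,\qquad V_1\text{ holomorphic}\,,\qquad d\sigma(V_1)=c\ \text{ on }D\,.$$
In particular, for any non-zero meromorphic function $h$, we have $V(\log h)=c\,\ord_Dh$ at general points of $D$.

Choose extremal functions $f_1,\dots,f_n$ whose differentials are generically independent, and let $\psi$ be the exterior product of the forms $d\log(f_j\circ\phi)$. On an open subset of $G$ we have $\psi=h\,\phi^*\vol_N$, where $h^2=\Lambda^{-n}\,\psi\cdot\psi$. There, $V$ is the horizontal lift of $\nabla\log f$, whose divergence is $-c$. Consequently
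\begin{equation} \label{e:Lie}
\mathcal L_V\psi=\Bigl(-c+\tfrac12V\bigl(\log(\Lambda^{-n}\,\psi\cdot\psi)\bigr)\Bigr)\psi\,.
\end{equation}
By analytic continuation this holds on $\GC$. It remains true if $\psi$ is multiplied by a local meromorphic function. So we may assume that $\psi$ is holomorphic near $D$ and is not divisible by $\sigma$. At a general point of $D$, equation \eqref{e:Lie} then reads
$$d\sigma\wedge\iota_{V_1}\psi=c\,\bigl(n-1+\tfrac12\ord_D(\psi\cdot\psi)\bigr)\,\psi\,.$$
But the operator $d\sigma\wedge\iota_{V_1}$ is $c$ times a projection, so its eigenvalues are $0$ and $c$. As $\ord_D(\psi\cdot\psi)\geq0$, we obtain $n\leq2$. This contradiction proves the claim.

Since $G$ is a deformation retract of $\GC$, it follows that $U$ extends holomorphically to $\GC$, with $\Rea U\leq C(1+r^2)$. For $\eta\in\g$, the entire function $t\mapsto U(\exp t\eta)$ is therefore a polynomial. It is bounded on the real axis, so it is constant. Thus $U$ is constant and $\Lambda=\Lambda_0$.
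\end{proof}

\section{Harmonic morphisms to surfaces}

In this section $G$ is simply-connected, and hence semisimple. Recall that $G$ is then two-connected and that the ring of regular functions on $\GC$ is factorial.

A non-constant harmonic morphism from $G$ to a surface lifts to the universal cover of the surface. The lift has open and compact image, so this cover is compact, and it is conformally $\C P^1$. Thus Theorem \ref{thm:surface}(a) follows from the next result.

\begin{prop} \label{prop:pencil}
Let $\phi:G\to\C P^1$ be a non-constant harmonic morphism. Then $\phi=[P:Q]$, where $P,Q$ are regular functions which span an eigenfamily and have no common zero on $\GC$.
\end{prop}
\begin{proof}
The line bundle $\phi^*\mathcal O(-1)\subset G\times\C^2$ is trivial. Approximating a unit section by a real-analytic map and projecting, we obtain a nowhere zero real-analytic section $(P,Q)$. Put $f=Q/P$.

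If $R,R'$ are non-zero linear combinations of $P$ and $Q$, then $\log(R/R')$ is locally a holomorphic function of $f$, and so it is harmonic. Therefore the functions $\Delta\log R$ fit together to give a real-analytic function $\chi$ on $G$. From $\Delta f=\nabla f\cdot\nabla f=0$ we compute
$$\operatorname{div}\frac{\overline P\,\nabla P+\overline Q\,\nabla Q}{|P|^2+|Q|^2}=\chi+\frac{\nabla f\cdot\nabla\overline f}{(1+|f|^2)^2}\,.$$
So the mean of $\chi$ is a negative number $-\kappa$. Multiply $P$ and $Q$ by $e^h$, where $\Delta h=-\chi-\kappa$. They then satisfy \eqref{e:log}, and so they are regular, by Theorem \ref{thm:ext}. Dividing by their greatest common divisor, we may assume that their common zero set in $\GC$ has codimension at least two. It does not meet $G$.

\emph{We show that $\nabla f\cdot\nabla P=0$.} On $\{P\neq0\}$ define $\Psi_t(z)=z\exp(t\nabla f(z))$, for $t\in\C$. By Lemma \ref{lem:flow}, for small $t$ this is the flow of $\nabla f$. That flow preserves $f$ and, since $\Delta f=0$, the invariant holomorphic volume form. By analytic continuation in $t$, each $\Psi_t$ preserves the volume form, and
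$$Q\circ\Psi_t=f\cdot(P\circ\Psi_t)\,.$$
In particular, $\Psi_t$ is a local biholomorphism. So $Q$ is a holomorphic multiple of $P$ near $\Psi_t(z)$. By the condition on the codimension, $P(\Psi_t(z))\neq0$ for all $t\in\C$.

Fix $z$ and put $\xi=\nabla f(z)$. The identity $Q(zh)=f(z)P(zh)$ holds for $h\in\exp(\C\xi)$, and hence for $h$ in the Zariski closure of this group. So $\xi$ is orthogonal to $\mathfrak a(\xi)$, and Remark \ref{rem:Jordan} gives $\xi_s=0$. Thus $P(z\exp t\xi)$ is a polynomial in $t$. It has no zeros, so it is constant, as required.

From $Q=fP$ we now obtain
$$\frac{\Delta P}{P}=\frac{\Delta Q}{Q}\,,\qquad
\frac{\nabla P\cdot\nabla P}{P^2}=\frac{\nabla P\cdot\nabla Q}{PQ}=\frac{\nabla Q\cdot\nabla Q}{Q^2}\,.$$
Hence these two rational functions have no poles on $\GC$. Take a normal projective compactification of $\GC$ to which the right translations extend. The boundary divisors are invariant, so the $Z_j$ do not increase the order of a pole along any of them. The two functions therefore have no poles at all, and they are constant. This proves \eqref{e:eigen}.

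Finally, suppose that $P$ and $Q$ have common zeros, and let $z_0$ be one at which $r$ is least; then $r(z_0)>0$. On a small closed ball about $z_0$, let $z_j$ minimise
$$r+d(\cdot\,,z_0)^2+j\,(|P|^2+|Q|^2)\,.$$
As $j\to\infty$ we have $z_j\to z_0$ and $j(|P|^2+|Q|^2)(z_j)\to0$. At $z_j$, for large $j$, we have $\nabla(r+d^2)=-j(\overline P\,\nabla P+\overline Q\,\nabla Q)$. By \eqref{e:eigen}, the square of this vector is $-aj^2(|P|^2+|Q|^2)^2$, which tends to zero. This contradicts \eqref{e:nonnull}.
\end{proof}

To prove part (b), we shall construct a continuous torus action on $\GC$ for which $F=(P,Q):\GC\to\C^2\setminus\{0\}$ is equivariant. The action need not preserve $G$, but it restricts the topology of $\GC$. Define
$$\xi(z)=\frac{\overline P\,\nabla P+\overline Q\,\nabla Q}{|P|^2+|Q|^2}(z)\in\gC\,.$$
Thus $\xi(z)=\nabla\log R(z)$ for $R=\overline{P(z)}\,P+\overline{Q(z)}\,Q$. Up to a constant factor, this $R$ depends only on the line $\C F(z)$.

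Let $R$ be any element of the eigenfamily with $R(z)\neq0$. By \eqref{e:eigen} and Lemma \ref{lem:flow}, $\nabla\log R$ is constant along the curve $z\exp(t\nabla\log R(z))$, and
\begin{equation} \label{e:scale}
F\bigl(z\exp(t\nabla\log R(z))\bigr)=e^{-at}F(z)\qquad(t\in\C)\,.
\end{equation}

Let the restriction of $|F|$ to $G$ attain its maximum at $x_0$. Then $\xi(x_0)=iY$ for some $Y\in\g$, and $a=|Y|^2$. Let $L$ be the centraliser of $Y$ in $G$, let $L'$ be its commutator subgroup, and let $S$ be the identity component of its centre, with Lie algebra $\s$. Let $T$ be a maximal torus of $L$.

\begin{lem} \label{lem:max}
We have $Y\neq0$. Moreover, $F$ and $\xi$ are constant on $x_0L'$.
\end{lem}
\begin{proof}
Say that a function $u$ has weight $\nu\in\mathfrak t$ if $u(x\exp\eta)=e^{i\nu\cdot\eta}u(x)$ for all $\eta\in\mathfrak t$. Let $R$ be a right translate of $P$ or $Q$ by an element of $G$, and let $\nu$ be a weight of greatest norm which occurs in $R$. Then $j\nu$ occurs in $R^j$, and $-\Delta R^j=(jb+j(j-1)a)R^j$. This eigenvalue is at least $|j\nu|^2$. Letting $j\to\infty$ gives $|\nu|\leq|Y|$. So all the weights of the $G$-module generated by $P$ and $Q$ under right translation have norm at most $|Y|$. As $F$ is not constant, $Y\neq0$.

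By \eqref{e:scale}, $F(x_0\exp tY)=e^{it|Y|^2}F(x_0)$. The only possible weight with $\nu\cdot Y=|Y|^2$ is $\nu=Y$. So the component $F_Y$ of weight $Y$ satisfies $F_Y(x_0)=F(x_0)$. If $\alpha$ is a root orthogonal to $Y$, then $|Y+\alpha|>|Y|$. Hence the root vectors of $L'$ annihilate $F_Y$, and $F_Y(x)=F(x_0)$ for all $x\in x_0L'$.

But $F_Y(x)$ is the mean over $T$ of the vectors $e^{-iY\cdot\eta}F(x\exp\eta)$, which have norm at most $|F(x_0)|$. So all these vectors are equal to $F(x_0)$. In particular, $F(x)=F(x_0)$, and $x$ is a maximum point. Thus $\xi(x)=iY_1$ for some $Y_1\in\g$, with $|Y_1|=|Y|$ and $Y_1\cdot Y=|Y|^2$. Hence $Y_1=Y$.
\end{proof}

\begin{lem} \label{lem:action}
For each $z\in\GC$ there is $g\in\GC$ such that $\xi(z)_s=\Ad_g(iY)$. The formula $t*z=z\,gtg^{-1}$ defines a continuous action of $S$ on $\GC$, and
\begin{equation} \label{e:equiv}
\xi(t*z)=\xi(z)\,,\qquad F(t*z)=e^{iY\cdot\eta}F(z)\qquad(t=\exp\eta,\ \eta\in\s)\,.
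\end{equation}
\end{lem}
\begin{proof}
Fix $z$ and an element $R$ of the eigenfamily with $R(z)\neq0$, and write $v=\nabla\log R(z)$. The set
$$\mathcal A=\bigl\{h\in\GC\ \big|\ F(zh)\in\C F(z)\,,\ \nabla R(zh)=R(zh)\,v\bigr\}$$
is Zariski closed. If it contains $\exp(\C\eta)$, then $F(z\exp\eta)=e^{v\cdot\eta}F(z)$.

We have seen that $\mathcal A$ contains $\exp(\C v)$, so it contains the Zariski closure of this group. By \eqref{e:scale}, $h\mapsto R(zh)/R(z)$ is a character of that closure. Its differential on $\mathfrak a(v)$ is $\eta\mapsto v_s\cdot\eta$, and this determines $v_s$. By Remark \ref{rem:Jordan}, there are only countably many possibilities for the conjugacy class of $v_s$. So, for any invariant polynomial $I$, the function $I(\nabla\log R(z))$ takes countably many values on the connected set of pairs $(R,z)$ with $R(z)\neq0$. Hence it is constant, and $v_s$ is always conjugate to $iY$.

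Differentiating $I(\nabla\log R)$ with respect to $R$ gives $I'(\nabla\log R)\cdot\nabla(R'/R)=0$ for all $R'$ in the eigenfamily. Together with Lemma \ref{lem:flow}, this shows that $\mathcal A$ contains $\exp(\C I'(v))$.

Let $\mathfrak z$ be the centre of the centraliser of $v_s$ in $\gC$. It is the subspace of a Cartan subalgebra fixed by the stabiliser of $v_s$ in the Weyl group. So, by Chevalley's restriction theorem, the vectors $I'(v_s)$ fill out $\mathfrak z$. Conjugation by suitable elements of the centraliser of $v_s$ contracts $v_n$ to zero, and hence it contracts $I'(v)-I'(v_s)$ to zero. This difference is therefore nilpotent. It commutes with $v_s$, and so with $I'(v_s)$. Thus $I'(v_s)$ is the semisimple part of $I'(v)$, and $\mathcal A$ contains $\exp\mathfrak z$.

Now choose $R$ so that $v=\xi(z)$. Then $\mathfrak z=\Ad_g\s^{\C}$, and \eqref{e:equiv} follows. The element $gtg^{-1}$ does not depend on the choice of $g$, because $S$ is central in $L^{\C}$. It is continuous in $(t,z)$, because $\ad\xi(z)_s$ is a fixed polynomial in $\ad\xi(z)$. The first equation of \eqref{e:equiv} shows that we have an action.
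\end{proof}

Let $G_1,\dots,G_p$ be those simple factors of $G$ in which the component $Y_k$ of $Y$ is regular; we allow $p=0$. Number them so that their ranks satisfy $\ell_1\leq\dots\leq\ell_p$. Then $S$ contains $T_1\times\dots\times T_p$, where $T_k=T\cap G_k$. The group $L'$ has trivial component in each $G_k$, and it contains a root subgroup ${\rm SU}(2)$ of each of the other factors. A subscript $k$ will denote the component in $G_k^{\C}$ or in its Lie algebra.

\begin{lem} \label{lem:lift}
For each $k\leq p$ there are a continuous map $g_k:\GC\to G_k^{\C}$ and a homomorphism $B_k:S\to T_k$ such that
$$\xi(z)_k=\Ad_{g_k(z)}(iY_k)\,,\qquad g_k(t*z)=g_k(z)B_k(t)\,.$$
The map $g_k'(z)=z_k\,g_k(z)$ then satisfies $g_k'(t*z)=g_k'(z)A_k(t)$, where $A_k(t)=t_kB_k(t)$.
\end{lem}
\begin{proof}
As $Y_k$ is regular, $\xi_k$ is an $S$-invariant map to the adjoint orbit $G_k^{\C}/T_k^{\C}$. Since $\GC$ is two-connected, $\xi_k$ has a continuous lift $g_k$. Then $g_k(t*z)=g_k(z)b(t,z)$ for a cocycle $b:S\times\GC\to T_k^{\C}$.

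Let $B_k:S\to T_k$ be the homomorphism which induces the same map on fundamental groups as $b$. We can write $b=B_k\exp\beta$ with $\beta(1,z)=0$. By connectedness, $\beta(st,z)=\beta(s,t*z)+\beta(t,z)$. If $\gamma(z)$ is the mean of $\beta(s,z)$ over $s\in S$, then $\beta(t,z)=\gamma(z)-\gamma(t*z)$. Replace $g_k$ by $g_k\exp\gamma$. The last assertion follows from the definition of the action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}{\rm (b)}]
If ${\rm SU}(2)$ is a factor, project to it and apply the Hopf map. Conversely, suppose that a non-constant harmonic morphism to a surface exists, and use the notation above.

For any two-connected $S$-space $X$, the transgression in the Borel fibration is a linear map
$$\tau:H^3(X;\R)\to H^4(BS;\R)=\{\text{quadratic forms on }\s\}\,,$$
and it is natural for equivariant maps. We need two standard cases. If $S$ acts on $\C^2\setminus\{0\}$ by the character $e^{iY\cdot\eta}$, the generator transgresses to the Euler class, a non-zero multiple of $(Y\cdot\eta)^2$. If $S$ acts on $G_k^{\C}$ by right translation through a homomorphism $B$, the generator transgresses to a non-zero multiple of $|B\eta|^2$. Here $B$ also denotes the differential.

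The space $H^3(\GC;\R)$ has one generator for each simple factor, given by its Cartan three-form. The classes which vanish on $x_0L'$ form the subspace $W$ spanned by the generators of $G_1,\dots,G_p$. By Lemma \ref{lem:max}, $F$ is constant on $x_0L'$, whilst $g_k$ and $g_k'$ map $x_0L'$ into cosets of $T_k^{\C}$, on which the generator vanishes. So all these maps pull the generators back into $W$. By Lemmas \ref{lem:action} and \ref{lem:lift}, the quadratic forms
$$(Y\cdot\eta)^2\,,\qquad|A_k\eta|^2\,,\qquad|B_k\eta|^2\qquad(k=1,\dots,p)$$
all belong to $\tau(W)$, which has dimension at most $p$. The first of them is non-zero, so $p\geq1$.

Let $\s_0$ be the hyperplane of $\s$ orthogonal to $Y$. Let $d_j$ be the dimension of the span of the restrictions to $\s_0$ of the forms $|A_k\eta|^2$, $|B_k\eta|^2$ with $k\leq j$. Since $(Y\cdot\eta)^2$ restricts to zero, $d_p\leq p-1$. Let $j$ be the least index for which $d_j<j$. Then $d_j=j-1$, and $d_k\geq k$ for $k<j$. So this span has a basis $q_1,\dots,q_{j-1}$ in which $q_k$ is one of the given forms with index at most $k$. In particular, $q_k$ has rank at most $\ell_k$.

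The common kernel of $q_1,\dots,q_{j-1}$ in $\s_0$ thus has codimension at most $1+\ell_1+\dots+\ell_{j-1}$ in $\s$. On this subspace, $A_k\eta=B_k\eta=0$ for all $k\leq j$, and hence $\eta_k=A_k\eta-B_k\eta=0$ for all $k\leq j$. So its codimension is at least $\ell_1+\dots+\ell_j$. Therefore $\ell_j=1$, that is, $G_j={\rm SU}(2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
The space is a normal homogeneous space of the universal cover $G$ of its connected isometry group. The group $G$ has a factor ${\rm SU}(2)$ exactly when there is a de~Rham factor $S^2$ or $S^3$. If there is none, apply Theorem \ref{thm:surface}(b). If there is one, project to it and, for $S^3$, apply the Hopf map.

A non-constant harmonic morphism to a three-manifold of constant curvature lifts to a surjection onto the universal cover. That cover is then compact, so it is a round $S^3$, and we may compose with the Hopf map.
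\end{proof}

\section{Solving $\Delta\log P=-\kappa$ on a compact Lie group}

In this section we prove Theorem \ref{thm:ext}. By \eqref{e:nonnull}, the tubes $\Omega_R=\{r<R\}$ have non-characteristic boundary. M.~Zerner's theorem \cite{Zer} says that holomorphic solutions of a linear equation extend across such a boundary. The difficulty here is that $\log P$ is singular at the zeros of $P$. We control these by a monotonicity formula, modelled on the one given by the stress-energy tensor of a harmonic map (cf.\ \cite{BaiEel}). We then apply Zerner's argument to the power sums of the zeros.

Let $R\in(0,\infty]$ be maximal such that $P$ extends holomorphically to $\Omega_R$. Equation \eqref{e:log} holds there. Put $w=\log|P|$.

\begin{lem} \label{lem:distr}
We have $\Delta w=-\kappa/2$ on $\Omega_R$, in the sense of distributions.
\end{lem}
\begin{proof}
By \eqref{e:log},
$$\Delta\log(|P|^2+\ep)=\frac{\ep\,\overline P\,\Delta P}{(|P|^2+\ep)^2}-\frac{\kappa|P|^4}{(|P|^2+\ep)^2}\,.$$
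Also, $|P\,\Delta P|\leq|\nabla P|^2+\kappa|P|^2$, and
$$\sum Z_j\overline Z_j\log(|P|^2+\ep)=\frac{\ep|\nabla P|^2}{(|P|^2+\ep)^2}\,.$$
Let $\ep\to0$. By the Poincar\'e--Lelong formula, $2\Delta w+\kappa$ is a measure dominated by a multiple of the area measure of the divisor of $P$. So it suffices to work near a regular point of the zero set. There $P=\sigma^l$, where $\sigma$ is a coordinate which satisfies \eqref{e:log} with $\kappa/l$ in place of $\kappa$. For $\sigma$, the first term on the right of the first formula is bounded by $C/|\sigma|$. It therefore tends to zero in $L^1_{\rm loc}$, by dominated convergence.
\end{proof}

Put $\omega=1$ if $G$ is semisimple, and $\omega=1+r$ otherwise.

\begin{lem} \label{lem:Morrey}
There is a constant $C$ such that, for all $z\in\GC$ and $0<\rho\leq1$,
\begin{equation} \label{e:Morrey}
\int_{B(z,\rho)\cap\Omega_R}|dw|\leq C\,\omega(z)\,\rho^{2m-1}\,.
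\end{equation}
\end{lem}
\begin{proof}
Let $v(z)=\int w(hz)\chi(h)\,dh$, where $\chi$ is a smooth probability density supported near the identity of $\GC$. On a slightly smaller tube, $v$ is smooth and plurisubharmonic, and $\Delta v=-\kappa/2$. By lower semicontinuity, it is enough to prove the estimate for $v$, with $C$ independent of $\chi$.

We work on one coset $zG$ of that tube; it is isometric to $G$. The matrix $H_{jk}=Z_j\overline Z_kv$ is Hermitian and non-negative. Let $e$ be its trace. Let $\alpha$ be the restriction of $\overline\partial v$ to the coset, so that $\alpha(X_k)=\overline Z_kv$. Then $2|\alpha|$ is the norm of the full differential of $v$ on $\GC$. As $X_k=Z_k+\overline Z_k$, we have
\begin{equation} \label{e:Hodge}
|d\alpha|\leq Ce\,,\qquad-d^*\alpha=\sum_kX_k\overline Z_kv=e-\kappa/2\,.
\end{equation}
In particular, the mean of $e$ on the coset is $\kappa/2$. Next,
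$$\sum_jX_jH_{jk}=\overline Z_k\Delta v+\overline Z_ke+\sum_{j,l}c_{jkl}H_{jl}\,.$$
On the right, the first term is zero and the last is imaginary. So $\sum_jX_j\Rea H_{jk}=\frac12X_ke$. Since the Levi-Civita connection of $G$ is half the bracket, this says that the symmetric tensor $\Theta_{jk}=e\,\delta_{jk}-2\Rea H_{jk}$ is divergence-free. Its trace is $(m-2)e$, and its eigenvalues lie in $[-e,e]$.

Pair $\Theta$ with the radial vector field $\rho\,\partial_\rho$ on a small geodesic ball $B_\rho$ of the coset. This gives
$$(m-2-C\rho^2)\int_{B_\rho}e\leq\rho\int_{\partial B_\rho}e\,.$$
Integrating this differential inequality, and using the value of the mean of $e$, we obtain
\begin{equation} \label{e:mono}
\int_{B_\rho}e\leq C\rho^{m-2}\qquad(\rho>0)\,.
\end{equation}

Let $\alpha_0$ be the harmonic part of $\alpha$. We claim that $|\alpha_0|\leq C\omega$. If $G$ is semisimple then $\alpha_0=0$. In general, the coefficients of $\alpha_0$ are first derivatives of the function $\int_Gv(zg)\,dg$, which is a mollification of $\overline w(z)=\int_Gw(zg)\,dg$. As a function on a ball in $\GC/G$, $\overline w$ is convex, because $w$ is plurisubharmonic. By Lemma \ref{lem:distr}, its Riemannian Laplacian is $2\kappa$. So it is smooth with bounded Hessian, and the claim follows.

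From \eqref{e:Hodge} and the usual bound for the Green operator of the Hodge Laplacian, we get
$$|\alpha(x)|\leq C\omega+C\int_{zG}d(x,y)^{1-m}\,e(y)\,dy\,.$$
Integrate over $B_\rho$, $\rho\leq1$, and split the inner integral into dyadic annuli. By \eqref{e:mono},
$$\int_{B_\rho}|dv|\leq C\omega\rho^m+C\sum_{j\geq0}\rho^m(2^j\rho)^{1-m}(2^j\rho)^{m-2}\leq C\omega\rho^{m-1}\,.$$
The constants do not depend on the coset. Now \eqref{e:Morrey} follows by integrating over a ball of radius $\rho$ in $\GC/G$.
\end{proof}

We use the linear Cauchy--Kovalevskaya theorem in the following form (see \cite[Section 9.4]{Hor}). \emph{Let $\mathcal D$ be a second order holomorphic operator on the unit polydisc of $\C^m$. Suppose that its coefficients are bounded by $K$ and that the coefficient of $\partial_1^2$ is $1$. Then there is $\theta=\theta(m,K)\in(0,1)$ with the following property. If $u$ is holomorphic near the slice $\zeta_1=0$ of the polydisc, and $\mathcal Du$ extends holomorphically to the polydisc, then $u$ extends to the concentric polydisc of radius $\theta$.}

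\begin{prop} \label{prop:entire}
We have $R=\infty$.
\end{prop}
\begin{proof}
Suppose that $R<\infty$. We shall extend $P$ to a neighbourhood of an arbitrary point $z_0\in\partial\Omega_R$. As $\partial\Omega_R$ is smooth and compact, these extensions fit together after shrinking, and this contradicts the maximality of $R$.

Choose coordinates $\zeta=(\zeta_1,\zeta')$ centred at $z_0$ with $r=R+\Rea\zeta_1+O(|\zeta|^2)$. Put $\Pi=\{\Rea\zeta_1<0\}$ and $P_\ep(\zeta)=c_\ep P(\ep\zeta)$. Here $c_\ep>0$ is chosen so that $\log|P_\ep|$ has mean zero on a fixed closed ball in $\Pi$. By \eqref{e:Morrey} and the Poincar\'e inequality, the functions $\log|P_\ep|$ are bounded in $L^1_{\rm loc}(\Pi)$ as $\ep\to0$. Being plurisubharmonic, they are locally uniformly bounded above. So, along a sequence $\ep\to0$, the $P_\ep$ converge locally uniformly to a holomorphic function $P_0$ on $\Pi$. By the normalisation, $P_0$ is not identically zero.

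By Fatou's lemma, $w_0=\log|P_0|$ satisfies
$$\int_{\Pi\cap B(\zeta,\rho)}|dw_0|\leq C\rho^{2m-1}\qquad(\zeta\in\Pi,\ \rho>0)\,.$$
Apply the Poincar\'e inequality to the convex sets $\Pi\cap B(\zeta,\rho)$. It shows that the means of $w_0$ over two nested sets of this kind, with radii $\rho$ and $2\rho$, differ by at most a constant. Chaining such sets and using the sub-mean value property, we obtain
$$w_0(\zeta)\leq C\log(2+|\zeta|)+C_\delta\qquad\text{when }\Rea\zeta_1\leq-\delta\,.$$
By Liouville's theorem, \emph{$P_0$ is a polynomial in $\zeta'$}, of degree $d$ say, with coefficients holomorphic in $\zeta_1$.

After a linear change of $\zeta'$, the coefficient of $\zeta_2^d$ has no zeros on some closed disc $|\zeta_1-c|\leq\delta$ in the left half-plane. By a further change of coordinates tangent to the identity, which does not affect $P_0$, we may assume that $\partial_2$ is a left-invariant vector field. It then commutes with $\Delta$. Let $\Delta_\ep$ be the operator $\ep^2\Delta$, written in the rescaled coordinates. Its coefficients are independent of $\zeta_2$, so
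$$\Delta_\ep=D_0+D_1\partial_2+D_2\partial_2^2\,,$$
where the $D_j$ are operators in the other variables. As $\ep\to0$, these coefficients converge locally uniformly to constants. The limit of the coefficient of $\partial_1^2$ is non-zero, by \eqref{e:nonnull}. Hence there is a single $\theta$ for which the Cauchy--Kovalevskaya theorem applies to $\Delta_\ep$ on a polydisc of any fixed radius, once $\ep$ is small.

Fix $A$ with $\theta^{d+1}A>3|c|$. Choose $A'\geq A$ such that $P_0$ has no zeros with
$$|\zeta_1-c|\leq\delta\,,\qquad|\zeta_2|\geq A'\,,\qquad|\zeta_j|\leq A\quad(j\geq3)\,.$$
For small $\ep$ in our sequence, Rouch\'e's theorem and Weierstrass preparation give
$$P_\ep=We^h\qquad\text{on}\quad|\zeta_1-c|<\delta\,,\ |\zeta_2|<A'\,,\ |\zeta_j|<A\ \ (j\geq3)\,.$$
Here $h$ is holomorphic, and $W$ is monic of degree $d$ in $\zeta_2$, with all its roots in $|\zeta_2|<A'$.

The function $\Delta_\ep\log W$ is rational in $\zeta_2$ and vanishes at infinity. It can have poles only at the roots of $W$. But it equals $-\ep^2\kappa-\Delta_\ep h$, so it has no poles. Therefore
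$$\Delta_\ep\log W=0\,,\qquad\Delta_\ep h=-\ep^2\kappa\,.$$
Let $p_j$ be the sum of the $j$th powers of the roots of $W$, so that
$$\log W=d\log\zeta_2-\sum_{j\geq1}\frac{p_j}{j\,\zeta_2^{\,j}}$$
for large $\zeta_2$. The equation for $W$ becomes the \emph{linear} triangular system
$$\Delta_\ep p_j=j\,D_1p_{j-1}-j(j-1)\,D_2p_{j-2}\qquad(j\geq1;\ \ p_0=d,\ p_{-1}=0)\,.$$
By the Cauchy--Kovalevskaya theorem and induction, $p_j$ extends to the polydisc of radius $\theta^jA$ centred at $(c,0)$. Similarly, $h$ extends to the polydisc of radius $\theta A$. The coefficients of $W$ are polynomials in $p_1,\dots,p_d$. So $We^h$ extends to the ball $|\zeta|<2|c|$. For small $\ep$, this ball meets the rescaled tube in a connected set, on which $We^h=P_\ep$. Thus $P$ extends across $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By Proposition \ref{prop:entire}, only the growth remains to be estimated. Let $\nu$ be a smooth probability measure on $\GC$ which is supported in a small ball about the identity and is radial in a holomorphic chart. Put $\widetilde w(z)=\int w(zh)\,d\nu(h)$. Then $w\leq\widetilde w$, and \eqref{e:Morrey} gives $|d\widetilde w|\leq C\omega$. Hence $w\leq C(1+r^2)$.

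If $G$ is semisimple, we get $w\leq C(1+r)$. Embed $G$ in some ${\rm SU}(k)$, so that $\GC$ is a closed subvariety of the space of $k\times k$ matrices. In the operator norm, $r(z)\leq C\log\|z\|$. So $P$ is a holomorphic function of polynomial growth on a smooth affine variety, and hence it is regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} R.~Ababou, P.~Baird, J.~Brossard, Polyn\^omes semi-conformes et morphismes harmoniques, \emph{Math. Z.} {\bf 231} (1999), 589--604.

\bibitem{BaiEel} P.~Baird, J.~Eells, A conservation law for harmonic maps, \emph{Geometry Symposium, Utrecht 1980}, Lecture Notes in Math. 894, Springer, 1981, 1--25.

\bibitem{BaiWoo1} P.~Baird, J.C.~Wood, Bernstein theorems for harmonic morphisms from $\R^3$ and $S^3$, \emph{Math. Ann.} {\bf 280} (1988), 579--603.

\bibitem{BaiWoo2} P.~Baird, J.C.~Wood, \emph{Harmonic morphisms between Riemannian manifolds}, Oxford University Press, 2003.

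\bibitem{Bry} R.L.~Bryant, Harmonic morphisms with fibers of dimension one, \emph{Comm. Anal. Geom.} {\bf 8} (2000), 219--265.

\bibitem{Bur} F.E.~Burstall, Harmonic Riemannian submersions between Riemannian symmetric spaces of noncompact type, \emph{Bull. London Math. Soc.} {\bf 56} (2024).

\bibitem{EelYiu} J.~Eells, P.~Yiu, Polynomial harmonic morphisms between Euclidean spheres, \emph{Proc. Amer. Math. Soc.} {\bf 123} (1995), 2921--2925.

\bibitem{Fug} B.~Fuglede, Harmonic morphisms between Riemannian manifolds, \emph{Ann. Inst. Fourier} {\bf 28} (1978), 107--144.

\bibitem{GroGro} D.~Gromoll, K.~Grove, The low-dimensional metric foliations of Euclidean spheres, \emph{J. Differential Geom.} {\bf 28} (1988), 143--156.

\bibitem{GudSak} S.~Gudmundsson, A.~Sakovich, Harmonic morphisms from the classical compact semisimple Lie groups, \emph{Ann. Global Anal. Geom.} {\bf 33} (2008), 343--356.

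\bibitem{GudSve} S.~Gudmundsson, M.~Svensson, Harmonic morphisms from solvable Lie groups, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 147} (2009), 389--408.

\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Ish} T.~Ishihara, A mapping of Riemannian manifolds which preserves harmonic functions, \emph{J. Math. Kyoto Univ.} {\bf 19} (1979), 215--229.

\bibitem{OniVin} A.L.~Onishchik, E.B.~Vinberg, \emph{Lie groups and algebraic groups}, Springer, 1990.

\bibitem{PanWoo} R.~Pantilie, J.C.~Wood, A new construction of Einstein self-dual metrics, \emph{Asian J. Math.} {\bf 6} (2002), 337--348.

\bibitem{Rie} O.~Riedler, Polynomial harmonic morphisms and eigenfamilies on spheres, arXiv:2310.19565.

\bibitem{Vil} M.~Ville, Harmonic morphisms from Einstein 4-manifolds to Riemann surfaces, \emph{Internat. J. Math.} {\bf 14} (2003), 327--337.

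\bibitem{Wil} B.~Wilking, Index parity of closed geodesics and rigidity of Hopf fibrations, \emph{Invent. Math.} {\bf 144} (2001), 281--295.

\bibitem{Zer} M.~Zerner, Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles, \emph{C. R. Acad. Sci. Paris S\'er. A} {\bf 272} (1971), 1646--1648.

\end{thebibliography}

\end{document}
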